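\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\textnormal{\textsc{#1}}}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}

\title{Gaps, tents, and finite generation of metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chirvasitu's theorem that the enriched isometry-$\aleph_0$-generated objects among complete metric spaces, complete path metric spaces, or complete convex metric spaces are the finite discrete ones. Non-discrete spaces are excluded by testing against pairs of half-lines in the first category, and against one fixed chain of finite planar graphs in the other two. No gluing theory is needed.
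\end{abstract}

\noindent{\em Key words: complete metric space; path metric; convex; enriched category; finitely generated; directed colimit}

\medskip
\noindent MSC 2020: 54E50; 51F30; 18A30; 18C35; 18D20

\tableofcontents

\section*{Introduction}

Metrics in this note may take the value $\infty$. We consider three categories,
\[
  \cat{CCMet}\subset\cat{CPMet}\subset\cat{CMet},
\]
whose objects are, respectively, the complete convex metric spaces, the complete path metric spaces, and all complete metric spaces. The morphisms are the {\it contractions}, i.e.\ the 1-Lipschitz maps. {\it Isometries} preserve distances but need not be onto.

The smallness condition of interest comes from \cite{ar,dr}. We use it with the hom objects of \cite{ch}.

\begin{definition}\label{def:fg}
Let $\cC$ be one of the three categories. For $X,Y\in\cC$, write $[X,Y]\in\cV$ for the set of contractions $X\to Y$, metrized as follows.
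\begin{itemize}
\item If $\cC=\cat{CMet}$, the metric is the uniform distance $d_{\sup}$, and $\cV:=\cat{CMet}$.
\item If $\cC=\cat{CPMet}$ or $\cat{CCMet}$, it is the intrinsic metric attached to $d_{\sup}$, and $\cV:=\cat{CPMet}$.
\end{itemize}
The object $X$ is {\it isometry-$\aleph_0$-generated in the enriched sense}, or {\it finitely generated} for short, if $[X,-]:\cC\to\cV$ preserves all directed colimits of isometries that exist in $\cC$.
\end{definition}

Call a space {\it discrete} if distinct points are always infinitely far apart. Ad\'amek and Rosick\'y showed that a finite space is finitely generated in \cat{CMet} exactly when it is discrete \cite[Examples 5.18 and Proposition 5.19]{ar}. Di Liberti and Rosick\'y then asked about segments in \cat{CCMet} \cite[Remark 6.9]{dr}. Chirvasitu answered with the following classification \cite[Theorems 4.3 and 4.8, Corollary 4.9]{ch}, which we reprove as Proposition~\ref{pr:disc} together with Theorems~\ref{th:cmet} and~\ref{th:path}.

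\begin{theoremN}
An object of \cat{CMet}, \cat{CPMet} or \cat{CCMet} is finitely generated in that category if and only if it is finite and discrete.
\end{theoremN}

The only earlier proof I know is that of \cite{ch}. It first reduces to spaces with finite distances, and then has two branches.
\begin{itemize}
\item In \cat{CMet}, it shows that $X$ is compact, retracts $X$ onto a two-point space, and invokes \cite[Proposition 5.19]{ar}.
\item In the other two categories, it builds a test space out of $X$ by attaching a segment at every point, and then a further segment between every two points on different new segments. The properties of that space rest on results about multiple pushouts, colimits over forests, and convex completions \cite[Theorems 2.21 and 2.30, Proposition 2.35]{ch}.
\end{itemize}

The simplification here comes from not embedding $X$ in the test space. We map $X$ to an interval by a truncated distance function, so the test spaces can be fixed in advance. In \cat{CMet} they are the complements of open intervals in $\bR$. In \cat{CPMet} and \cat{CCMet} one space suffices: an interval with a sequence of shrinking tents over its midpoint. None of the auxiliary results just listed is used. The outside input consists of textbook facts on lengths of curves and the two-dimensional intermediate value theorem.

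Two ideas are retained from \cite{ch}. One is to split $X$ into two pieces a positive distance apart, and so reach the two-point obstruction of \cite{ar}. The other is that a curve can be uniformly close to a subspace without admitting a short deformation into it. The tent space is a variation on the familiar Hawaiian earring.

\section{Preliminaries}

The {\it intrinsic metric} $d_\ell$ attached to a metric $d$ is the infimum of the lengths of the curves joining two given points, with $\inf\emptyset=\infty$. A space is a {\it path metric space} if $d=d_\ell$. It is {\it convex} if, in addition, every finite infimum is attained. For complete spaces this is equivalent to the definition of convexity by intermediate points, by Menger's theorem \cite{men}. We use the following standard facts.
\begin{itemize}
\item We have $d\le d_\ell$, and $d_\ell$ is a path metric. Contractions do not increase lengths, so they remain contractions for the intrinsic metrics \cite[\S 2.3]{bbi}.
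\item Compact path metric spaces are convex \cite[Theorem 2.5.23]{bbi}.
\end{itemize}

Note also that $d_\ell$ is complete if $d$ is, so that $[X,Y]$ does belong to $\cV$. Indeed, a $d_\ell$-Cauchy sequence has a subsequence whose consecutive terms are joined by curves of summable lengths. Their concatenation extends to the $d$-limit, and the lengths of its tails tend to $0$.

Directed colimits in \cat{CMet} are described in \cite[\S 2]{ar}. The next argument covers all three categories at once, because each contains $\bR$.

\begin{lemma}\label{le:colim}
Let $(k_i:Y_i\to Y)_i$ be a cocone on a directed diagram in one of the three categories.
\begin{enumerate}[(a)]
\item If it is a colimit, then $\bigcup_i k_i(Y_i)$ is dense in $Y$.
\item Suppose the connecting maps are isometries. Then the cocone is a colimit if and only if the $k_i$ are isometries and $\bigcup_i k_i(Y_i)$ is dense.
\end{enumerate}
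\end{lemma}
\begin{proof}
(a) The contractions $0$ and $\min\{1,d(-,\bigcup_i k_i(Y_i))\}$ from $Y$ to $\bR$ agree on every $k_i(Y_i)$, so they are equal.

(b) Regard the $Y_i$ as subspaces of their union $U$. A cocone is then a contraction defined on $U$. The conditions are sufficient because contractions into complete spaces extend uniquely from dense subspaces.

Conversely, suppose $Y$ is the colimit. Density holds by (a). For $a,b\in Y_i$ and $0<M<\infty$, the contraction $\min\{d(a,-),M\}:U\to\bR$ factors through a contraction $Y\to\bR$. Hence $d(k_ia,k_ib)\ge\min\{d(a,b),M\}$, and we let $M\to\infty$.
\end{proof}

Applying (b) in $\cC$ and then (a) in $\cV$ gives the only consequence of finite generation that we need.

\begin{corollary}\label{cor:approx}
Let $X$ be finitely generated in $\cC$, and let $Y\in\cC$ be the closure of a directed union of subspaces $Y_i\in\cC$. Then the contractions with image contained in some $Y_i$ are dense in $[X,Y]$. \qed
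\end{corollary}

Finally, we recall the intermediate value theorem for the square, due to Poincar\'e and Miranda \cite{mir}, with its usual proof.

\begin{lemma}\label{le:pm}
Continuous functions $F,G:[0,1]^2\to\bR$ have a common zero if
\[
  F(0,s)<0<F(1,s)\quad\text{and}\quad G(t,0)<0<G(t,1)\qquad\text{for all }s,t\in[0,1].
\]
\end{lemma}
\begin{proof}
Let $\pi:\bR^2\to[0,1]^2$ be the Euclidean nearest-point projection. By Brouwer's theorem, $z\mapsto\pi\big(z-(F(z),G(z))\big)$ has a fixed point. The sign conditions exclude boundary points, and at an interior fixed point $F=G=0$.
\end{proof}

\section{Finite generation}

Discrete spaces can be handled in all three categories together.

\begin{proposition}\label{pr:disc}
A discrete space $X$ is finitely generated in $\cC$ if and only if it is finite.
\end{proposition}
\begin{proof}
The space $X$ is the directed union of its finite subspaces, all of which lie in $\cC$. No other self-map is at finite distance from $\mathrm{id}_X$. So if $X$ is finitely generated, Corollary~\ref{cor:approx} shows that $\mathrm{id}_X$ has finite image.

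Conversely, let $|X|=k<\infty$. The contractions $X\to Y$ under $d_{\sup}$ form the power $Y^k$ with the maximum metric. This is a path metric space whenever $Y$ is: traverse $k$ almost shortest curves simultaneously, each at constant speed. Thus $[X,Y]=Y^k$ in every case. If a directed family of isometries $Y_i\to Y$ has jointly dense images, then so does the family of isometries $Y_i^k\to Y^k$. Lemma~\ref{le:colim}(b) finishes the proof.
\end{proof}

For the rest of the section $X$ is {\it not} discrete. Fix $x,x'\in X$ and $0<r\le1$ with $2r\le d(x,x')<\infty$, and consider the contraction
\begin{equation}\label{eq:f}
  f:=\min\{d(x,-),2r\}-r:X\to[-1,1],\qquad f(x)=-r,\quad f(x')=r.
\end{equation}

\subsection{Complete spaces and gaps}

One approximation opens a gap in $X$, and a second makes that gap wider than itself.

\begin{theorem}\label{th:cmet}
A non-discrete $X\in\cat{CMet}$ is not finitely generated.
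\end{theorem}
\begin{proof}
Suppose it is. For $\delta\ge0$ put
\[
  R_\delta:=(-\infty,0]\cup[\delta,\infty)\subseteq\bR.
\]
This is the closure of the directed union of the $R_\eta$, $\eta>\delta$, so Corollary~\ref{cor:approx} applies to it.

First take $f:X\to R_0=\bR$. There is a contraction $g:X\to R_\eta$ with $\eta>0$ and $d_{\sup}(f,g)<r$. The sets $A:=\{g\le0\}\ni x$ and $B:=\{g\ge\eta\}\ni x'$ partition $X$, and
\[
  \delta:=\inf\{d(a,b)\mid a\in A,\ b\in B\}
\]
satisfies $0<\eta\le\delta\le d(x,x')<\infty$.

Next take the contraction $h:X\to R_\delta$ equal to $0$ on $A$ and to $\delta$ on $B$. There is a contraction $h':X\to R_{\delta'}$ with $\delta'>\delta$ and $d_{\sup}(h,h')<\delta$. On $A$ we have $h'<\delta$, hence $h'\le0$. On $B$ we have $h'>0$, hence $h'\ge\delta'$. Therefore $d(a,b)\ge\delta'>\delta$ for all $a\in A$ and $b\in B$, contradicting the definition of $\delta$.
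\end{proof}

\subsection{Path spaces and tents}

\begin{theorem}\label{th:path}
A non-discrete object $X$ of \cat{CPMet} or \cat{CCMet} is not finitely generated in that category.
\end{theorem}

We first describe the test space. For $n\in\{1,2,\ldots,\infty\}$, with $1/\infty=0$, let $T_n\subset\bR^2$ be the graph of
\[
  \tau_n(a):=\max\{0,\tfrac1n-|a|\},\qquad a\in[-1,1].
\]
In particular $T_\infty=[-1,1]\times\{0\}$. Put
\[
  Y:=T_1\cup T_2\cup\cdots\cup T_\infty,\qquad Y_n:=T_1\cup\cdots\cup T_n\quad(n<\infty).
\]
\begin{center}
\begin{tikzpicture}[scale=2.4]
  \draw[thick] (-1,0)--(1,0);
  \foreach \n in {1,...,14} {\draw ({-1/\n},0)--(0,{1/\n})--({1/\n},0);}
  \node at (.62,.55) {$T_1$};
  \node at (.34,.32) {$T_2$};
  \node[below] at (-1,0) {$-1$};
  \node[below] at (0,0) {$0$};
  \node[below] at (1,0) {$1$};
\end{tikzpicture}
\end{center}
Restrict the maximum-norm distance of $\bR^2$ to $Y$, and equip $Y$ with the attached intrinsic metric. The $Y_n$ carry the subspace metric from $Y$. Both coordinates are contractions $Y\to\bR$. Since $\tau_n$ is 1-Lipschitz, $a\mapsto(a,\tau_n(a))$ is an isometry from $[-1,1]$ onto $T_n\subset Y$.

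\begin{lemma}\label{le:tent}
The spaces $Y$ and $Y_n$ are compact and convex, and $\bigcup_nY_n$ is dense in $Y$.
\end{lemma}
\begin{proof}
Each $Y_n$ is a finite union of segments, hence compact. A point of $Y\setminus Y_n$ has the form $(a,\tau_m(a))$ with $n<m\le\infty$ and $|a|<1/n$. Along $T_m$, it is within $1/n$ of one of the points $(\pm1/n,0)\in Y_n$. This proves density. It also shows that $Y\setminus Y_n$ lies within $2/n$ of the origin. So the complement of any neighborhood of the origin is contained in some compact $Y_n$, and $Y$ is compact. Being a compact path metric space, $Y$ is convex.

The map
\[
  (a,b)\mapsto\big(a,\max\{b,\tau_n(a)\}\big)
\]
sends $T_m$ to $T_{\min\{m,n\}}$ and retracts $Y$ onto $Y_n$. It is a contraction for the maximum norm, hence for the intrinsic metric. It therefore carries a shortest curve in $Y$ between two points of $Y_n$ to one inside $Y_n$. Thus $Y_n$ is convex.
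\end{proof}

The point is now that a curve along $T_\infty$ cannot be deformed into $Y_n$ while its ends stay on opposite sides of the vertical axis.

\begin{proof}[Proof of Theorem~\ref{th:path}]
Suppose $X$ is finitely generated, and let $f_0:=(f,0):X\to T_\infty\subset Y$, with $f$ as in \eqref{eq:f}. By Lemma~\ref{le:tent}, Corollary~\ref{cor:approx} applies in either category. It gives a contraction $f_1:X\to Y_n$, for some $n$, at distance $<r$ from $f_0$ in $[X,Y]$. This means that there is a $d_{\sup}$-continuous curve $(f_s)_{s\in[0,1]}$ of contractions $X\to Y$, of length $<r$, from $f_0$ to $f_1$.

Since $X$ is a path metric space, there is a curve $\gamma:[0,1]\to X$ from $x$ to $x'$. Write
\[
  f_s(\gamma(t))=\big(F(t,s),\,H(t,s)\big)\in Y.
\]
The functions $F$ and $H$ are continuous, because
\[
  d\big(f_s(\gamma(t)),f_{s'}(\gamma(t'))\big)\le d(\gamma(t),\gamma(t'))+d_{\sup}(f_s,f_{s'}).
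\]
Choose an irrational $c\in(0,1/n)$ and set
\[
  G(t,s):=H(t,s)+s\,|F(t,s)|-c.
\]
Then:
\begin{itemize}
\item $F(0,s)<0<F(1,s)$, since $f(x)=-r$, $f(x')=r$ and $d_{\sup}(f_s,f_0)<r$;
\item $G(t,0)=-c<0$, since $f_0$ takes values in $T_\infty$;
\item $G(t,1)\ge\frac1n-c>0$, since every $(a,b)\in Y_n$ satisfies $b+|a|\ge\frac1n$.
\end{itemize}
By Lemma~\ref{le:pm}, $F$ and $G$ have a common zero. At that zero $(F,H)=(0,c)$, so $(0,c)\in Y$. But $Y$ meets the vertical axis only at the rational heights $0,1,\frac12,\frac13,\ldots$, a contradiction.
\end{proof}

This completes the proof of the theorem stated in the Introduction.

\section{An aside on the enrichment}

The intrinsic metric on hom sets in Definition~\ref{def:fg} is the one used in \cite[Corollary 3.3 and proof of Theorem 4.8]{ch}. The following routine approximation, which is not needed above, shows that the theorem depends on this choice.

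\begin{remark}
If \cat{CPMet} or \cat{CCMet} is instead enriched over \cat{CMet} by $d_{\sup}$, then every segment $[0,L]$ is finitely generated.

By Lemma~\ref{le:colim}(b), it is enough to approximate a contraction $u:[0,L]\to Y=\overline{\bigcup_iY_i}$ uniformly by contractions into the path metric spaces $Y_i$. Given $\varepsilon>0$ and an integer $N\ge1$, choose $y_0,\ldots,y_N$ in a single $Y_i$ with $d(y_k,u(kL/N))<\varepsilon/(2N)$. Consecutive $y_k$ are less than $(L+\varepsilon)/N$ apart, so there is a contraction $v:[0,L+\varepsilon]\to Y_i$ with $v(k(L+\varepsilon)/N)=y_k$. Its restriction to $[0,L]$ is within $2\varepsilon+2L/N$ of $u$.
\end{remark}

\end{document}
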